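\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmd}{Theorem~D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_{\mathrm{cond}}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\CondAb}{\mathsf{Cond(Ab)}}
\newcommand{\CondAni}{\mathsf{Cond(Ani)}}
\newcommand{\ul}{\underline}

\title[Pro-abelian groups and products in condensed mathematics]
{Direct arguments for pro-abelian groups and products in condensed mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergfalk and Lambie-Hanson proved that the natural functor from
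$\mathsf{Pro(D(Ab))}$ to the derived category of condensed abelian groups is
not full. We give a short proof by writing down a nonsplit extension of
$\prod_\omega\bigoplus_{\omega_1}\Z$ by $\Z$. It uses neither solid abelian
groups nor higher derived limits over uncountable index sets. We also reprove
their theorem that a product of compact projective condensed anima need not be
compact, replacing a recursive construction of $n$-coherent families by a
single \v{C}ech cocycle, the Kronecker delta.
\end{abstract}

\maketitle

\section{Introduction}

This note gives simpler proofs of the two \textsf{ZFC} theorems about condensed
categories in Bergfalk and Lambie-Hanson's paper \cite{BLH}. We keep the
lettering used there. Our main subject is the first of them, which answers a
question of Clausen and Scholze.

\begin{thma}
The natural functor $\mathsf{Pro(D(Ab))}\to\mathsf{D}(\CondAb)$ is not full,
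even on uniformly bounded systems in $\mathsf{D}^{\geq 0}(\mathsf{Ab})$. More
precisely, of the two complexes
\[
\mathrm{RHom}_{\mathsf{Pro}(\mathsf{D}^{\geq 0}(\mathsf{Ab}))}
\Big(\text{``}\prod_\omega\text{''}\bigoplus_{\omega_1}\Z,\,\Z\Big),
\qquad
\mathrm{RHom}_{\mathsf{D}^{\geq 0}(\CondAb)}
\Big(\prod_\omega\bigoplus_{\omega_1}\ul{\Z},\,\ul{\Z}\Big),
\]
the first is concentrated in degree zero, while the second has nonzero
cohomology in degree one.
\end{thma}

The proof in \cite[\S\S 2.2--2.3]{BLH} has three stages. The first identifies
the second complex with the derived limit of an inverse system
$\mathbf{A}_{\omega,\omega_1}$. This rests on the structure theorem for solid
abelian groups \cite[Thm.~5.8]{Condensed}. The second stage uses a flasque
system to describe $\lim^1\mathbf{A}_{\omega,\omega_1}$ by coherent families of
functions. The third obtains a nontrivial such family from the graphs of a
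coherent sequence of finite-to-one functions.

We keep the idea of the third stage and dispense with the other two. The
graphs themselves tell us how to glue an $\omega_1$-chain of split extensions.
The result does not split, essentially because a continuous homomorphism from a
product of discrete groups to $\Z$ ignores all but finitely many factors. The
proof, which includes the construction of the coherent sequence, needs only the
first properties of $\CondAb$. The nonvanishing of
$\lim^1\mathbf{A}_{\omega,\omega_1}$ comes out as a by-product.

The second theorem concerns the class $\ED$ of extremally disconnected compact
Hausdorff spaces.

\begin{thmd}
\leavevmode
\begin{enumerate}
\item If $K$ is a finite field and $S\in\ED$, then the constant sheaf
$\mathcal{K}$ on $S$ is injective.
\item If $K$ is any field and $X,Y$ are discrete sets of size at least
$\aleph_\omega$, then the constant sheaf $\mathcal{K}$ on
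$\beta X\times\beta Y$ has infinite injective dimension.
\item For such $X$ and $Y$, the product of the compact projective condensed
anima $\beta X$ and $\beta Y$ is not compact.
\end{enumerate}
\end{thmd}

Here we change the combinatorics as well. In \cite[\S 4.1]{BLH}, clause (2) is
proved by pushing $\mathcal{K}$ forward to one factor, converting cohomology
into derived limits, and building nontrivial $n$-coherent families by a double
recursion which uses Goblot's theorem and Fodor's lemma. We instead cover an
open set by $n+1$ acyclic pieces and observe that the Kronecker delta is a
nontrivial $n$-cocycle.

The closest precedent for this is Aoki's computation for a punctured product of
one-point compactifications \cite[\S 2]{Aoki}, a space going back to Wiegand.
Our cover is a pullback of his, although our cocycle is not. Its nontriviality
comes from a classical covering lemma of Sierpi\'nski and Kuratowski (see
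\cite{Kuratowski}); Schachner \cite{Schachner} has related coverings of this
kind to the cohomology of Aoki's spaces. For clause (3) we follow the strategy
of Scholze recorded in \cite[\S 4.2]{BLH}, but use a Mayer--Vietoris sequence
in place of descent for derived $\infty$-categories of sheaves.

Section~\ref{sec:A} proves Theorem~A and Section~\ref{sec:D} proves Theorem~D.
They are independent of each other, and neither uses a result of \cite{BLH}. We
do not revisit the consistency result \cite[Thm.~B]{BLH}, nor the passage from
derived limits to strong homology in \cite[Thm.~C]{BLH}.

Throughout, an ordinal is the set of its predecessors, and $C(S,M)$ is the set
of continuous maps from $S$ to $M$. Groups and fields are discrete unless
another topology is named.

\section{The category $\CondAb$ and the group
$\prod_\omega\bigoplus_{\omega_1}\Z$}
\label{sec:A}

\subsection{Condensed background}

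A Hausdorff topological abelian group $M$ determines the condensed abelian
group $\ul{M}:S\mapsto C(S,M)$, and this assignment preserves products. We use
two basic facts \cite[Prop.~1.7, Thm.~2.2 and its proof]{Condensed}.
\begin{itemize}
\item[(C1)] The functor $M\mapsto\ul{M}$ is fully faithful on metrizable
groups.
\item[(C2)] The category $\CondAb$ is abelian, and its limits and colimits are
computed by evaluating at each $S\in\ED$. In particular, products and filtered
colimits are exact.
\end{itemize}
The functor of Theorem~A sends an inverse system $(C_i)$ to
$\mathrm{Rlim}_i\,\ul{C_i}$.

\subsection{A coherent sequence}

The first lemma is classical. The recursion below is a variant of the one
defining Todorcevic's function $\rho_1$ \cite{Walks}.

\begin{lemma}
\label{lem:coherent}
There are finite-to-one functions $e_\alpha:\alpha+1\to\omega$, for
$\alpha<\omega_1$, any two of which differ at only finitely many points of
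their common domain.
\end{lemma}

\begin{proof}
Put $e_\alpha(\alpha)=0$. If $\alpha>0$, list the ordinals below $\alpha$ as
$\alpha_0,\alpha_1,\dots$, allowing repetitions, and for $\xi<\alpha$ put
\[
e_\alpha(\xi)=\max\{k,e_{\alpha_k}(\xi)\},
\quad\text{where $k$ is least such that }\xi\leq\alpha_k.
\]
If $e_\alpha(\xi)\leq m$, then $e_{\alpha_k}(\xi)\leq m$ for some $k\leq m$. By
induction this leaves finitely many $\xi$, so $e_\alpha$ is finite-to-one.

Now fix $m$. By induction there is a finite set outside of which
$e_{\alpha_0},\dots,e_{\alpha_m}$ agree wherever they are defined and take
values at least $m$. Any $\xi\leq\alpha_m$ has $k\leq m$, so outside that set
$e_\alpha(\xi)=e_{\alpha_k}(\xi)=e_{\alpha_m}(\xi)$.
\end{proof}

Fix an abelian group $H$ and a nonzero $a\in H$. For Theorem~A one takes $H=\Z$
and $a=1$. As in \cite[Thm.~2.10]{BLH}, we encode the graph of $e_\alpha$ by
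\[
\tau_\alpha:\omega\times(\alpha+1)\to H,\qquad
\tau_\alpha(n,\xi)=
\begin{cases} a&\text{if }n=e_\alpha(\xi),\\ 0&\text{otherwise.}\end{cases}
\]
Differences of functions are taken on their common domain. Thus each
$\tau_\beta-\tau_\alpha$ has finite support. A \emph{row} is obtained by fixing
$n$.

\begin{lemma}
\label{lem:pigeonhole}
There is no family of functions $h_\alpha:\omega\times(\alpha+1)\to H$, each
vanishing on all but finitely many rows, such that
$\tau_\beta-\tau_\alpha=h_\beta-h_\alpha$ for all $\alpha<\beta<\omega_1$.
\end{lemma}

\begin{proof}
Given such a family, choose $N$ and an uncountable $\Gamma\subseteq\omega_1$
such that $h_\alpha$ vanishes on the rows $n\geq N$ for every
$\alpha\in\Gamma$. The functions $\tau_\alpha$ $(\alpha\in\Gamma)$ agree on
these rows, so the finite-to-one functions $\max\{N,e_\alpha\}$
$(\alpha\in\Gamma)$ extend one another. Their union is a map
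$\omega_1\to\omega$ which is finite-to-one on every countable set. All its
fibers are then finite, which is absurd.
\end{proof}

\subsection{The extension}

Let $F=\bigoplus_{\omega_1}\Z$, and let $G=F^\omega$ with the product topology.
This group is metrizable, and
$\ul{G}=\prod_\omega\bigoplus_{\omega_1}\ul{\Z}$.

\begin{theorem}
\label{thm:ext}
$\mathrm{Ext}^1_{\CondAb}(\ul{G},\ul{H})\neq 0$ for every nonzero abelian group
$H$.
\end{theorem}

\begin{proof}
View the elements of $G$ as matrices $x:\omega\times\omega_1\to\Z$ with
finitely supported rows. Let $G_\alpha$ be the subgroup of matrices supported
in $\omega\times(\alpha+1)$. A compact subset of $G$ has finite image in each
factor $F$, and therefore lies in some $G_\alpha$. By (C2),
\[
\ul{G}=\operatorname*{colim}_{\alpha<\omega_1}\ul{G_\alpha}.
\]
For $\alpha\leq\beta$, the finite sum
\[
c_{\alpha\beta}(x)=\sum_{n<\omega,\ \xi\leq\alpha}
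x(n,\xi)\cdot(\tau_\beta-\tau_\alpha)(n,\xi)
\]
defines a continuous homomorphism $G_\alpha\to H$. If
$\alpha\leq\beta\leq\gamma$, then
$c_{\alpha\gamma}=c_{\alpha\beta}+c_{\beta\gamma}$ on $G_\alpha$. Hence the
maps
\[
H\times G_\alpha\to H\times G_\beta,\qquad
(t,x)\mapsto(t+c_{\alpha\beta}(x),\,x)
\]
make the split exact sequences
$0\to\ul{H}\to\ul{H\times G_\alpha}\to\ul{G_\alpha}\to 0$ into a direct system.
Its colimit is an exact sequence
\[
0\to\ul{H}\to E\to\ul{G}\to 0.
\]

Suppose that there is a retraction $E\to\ul{H}$. By (C1), its restriction to
stage $\alpha$ has the form $(t,x)\mapsto t-g_\alpha(x)$ for a continuous
homomorphism $g_\alpha:G_\alpha\to H$. Compatibility with the transition maps
says that $c_{\alpha\beta}=g_\beta-g_\alpha$ on $G_\alpha$. Let
$h_\alpha(n,\xi)$ be the value of $g_\alpha$ at the matrix with entry $1$ at
$(n,\xi)$ and $0$ elsewhere. Then $\tau_\beta-\tau_\alpha=h_\beta-h_\alpha$.
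Since the kernel of $g_\alpha$ is open, $h_\alpha$ vanishes on all but finitely
many rows. This contradicts Lemma~\ref{lem:pigeonhole}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The pro-object $Q=\text{``}\prod_\omega\text{''}F$ is the tower
$(F^k)_{k<\omega}$. The first complex is therefore
$\operatorname{colim}_k\mathrm{RHom}(F^k,\Z)$, which lies in degree zero
because each $F^k$ is free. The image of $Q$ in $\mathsf{D}(\CondAb)$ is the
derived product of $\omega$ copies of $\ul{F}$, which is $\ul{G}$ because
products are exact. The first cohomology group of the second complex is
$\mathrm{Ext}^1(\ul{G},\ul{\Z})$, and this is nonzero by
Theorem~\ref{thm:ext}. In particular the map
\[
0=\mathrm{Hom}(Q[-1],\Z)\longrightarrow
\mathrm{Hom}(\ul{G}[-1],\ul{\Z})=\mathrm{Ext}^1(\ul{G},\ul{\Z})
\]
is not surjective. Both $Q[-1]$ and $\Z$ are uniformly bounded systems in
$\mathsf{D}^{\geq 0}(\mathsf{Ab})$.
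\end{proof}

\subsection{The system $\mathbf{A}_{\omega,\omega_1}$}

The proof of Theorem~A is complete. For comparison, we recover
\cite[Thm.~2.10(5)]{BLH}, which is also the combinatorial input to that paper's
counterexample to the additivity of strong homology. The inverse system
$\mathbf{A}_{\omega,\omega_1}[H]$ is indexed by the sets
$X\subseteq\omega\times\omega_1$ with finite rows. Its terms are the groups
$\bigoplus_X H$, and its maps are the restrictions.

\begin{corollary}
$\lim^1\mathbf{A}_{\omega,\omega_1}[H]\neq 0$ for every nonzero abelian group
$H$.
\end{corollary}

\begin{proof}
Let $\alpha(X)$ be least with $X\subseteq\omega\times(\alpha(X)+1)$. The
functions $z_{XY}=(\tau_{\alpha(Y)}-\tau_{\alpha(X)})|_X$, for $X\subseteq Y$,
form a $1$-cocycle in the standard complex for derived limits. Suppose that
$z_{XY}=b_Y|_X-b_X$ with $b_X\in\bigoplus_X H$. Then the functions
$\tau_{\alpha(X)}|_X-b_X$ glue to some $\psi:\omega\times\omega_1\to H$. Put
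$h_\alpha=\tau_\alpha-\psi$. This function has finite support on every subset
of $\omega\times(\alpha+1)$ with finite rows, so it vanishes on all but
finitely many rows. This contradicts Lemma~\ref{lem:pigeonhole}.
\end{proof}

\section{Products of \v{C}ech--Stone compactifications}
\label{sec:D}

\subsection{The constant sheaf}

Let $K$ be a field and $Z$ a profinite space. We work with sheaves of
$K$-vector spaces on $Z$. For open $U\subseteq Z$, let
$\mathcal{K}_U\subseteq\mathcal{K}$ be the extension by zero of the constant
sheaf on $U$, so that
$\mathrm{Ext}^q(\mathcal{K}_U,\mathcal{K})=\HH^q(U;\mathcal{K})$.

\begin{proof}[Proof of Theorem~D(1)]
The sheaf $\mathcal{K}$ generates the category of sheaves on $S$, since
sections over clopen sets extend by zero. Its stalks are one-dimensional, so
its subsheaves are exactly the $\mathcal{K}_U$. By Baer's criterion
\cite[\S 1.10]{Tohoku}, it suffices to extend each map
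$\mathcal{K}_U\to\mathcal{K}$ to $\mathcal{K}$, that is, to extend each
$f\in C(U,K)$ continuously to $S$. The fibers of $f$ are finitely many disjoint
open sets. As $S\in\ED$, their closures are disjoint and clopen, so $f$
extends.
\end{proof}

Call a subset of $Z$ \emph{cellular} if it is a union of pairwise disjoint
clopen sets. Finite intersections and continuous preimages of cellular sets are
cellular. A profinite space has no higher sheaf cohomology, since every open
cover is refined by a finite clopen partition. Hence a cellular set has none
either. If $\mathcal{U}=(U_0,\dots,U_n)$ is a family of cellular sets with
union $U$, Leray's theorem on acyclic covers therefore gives
\begin{equation}
\label{eq:leray}
\HH^q(U;\mathcal{K})=\check{\HH}^q(\mathcal{U};K).
\end{equation}
The right side is the cohomology of the \v{C}ech complex whose $q$th term is
\[
\prod_{i_0<\dots<i_q}C(U_{i_0}\cap\dots\cap U_{i_q},K).
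\]

Put $P_n=\omega_0\times\omega_1\times\dots\times\omega_n$. An \emph{$i$-line}
is a subset of $P_n$ obtained by fixing all coordinates except the $i$th. Here
is the covering lemma mentioned in the introduction.

\begin{lemma}
\label{lem:lines}
If $A_i\subseteq P_n$ has finite intersection with every $i$-line for each
$i\leq n$, then $A_0\cup\dots\cup A_n\neq P_n$.
\end{lemma}

\begin{proof}
The set $P_0$ is a single infinite line. For $n>0$ there are only
$\aleph_{n-1}$ many $n$-lines, so $|A_n|<\aleph_n$ and $A_n$ misses some slice
$P_{n-1}\times\{\xi\}$. By induction, $A_0,\dots,A_{n-1}$ do not cover this
slice.
\end{proof}

\begin{theorem}
\label{thm:delta}
Let $n\geq 1$ and $|X|,|Y|\geq\aleph_n$. Then some finite union $U$ of cellular
subsets of $\beta X\times\beta Y$ has $\HH^n(U;\mathcal{K})\neq 0$.
\end{theorem}

\begin{proof}
Regard $P=P_n$ as a subset of both $X$ and $Y$. For $B\subseteq X$, the closure
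$\overline{B}\subseteq\beta X$ is clopen, and $B\mapsto\overline{B}$ preserves
finite intersections. Thus the sets
\[
U_i=\bigcup_{\xi<\omega_i}\overline{\{p\in P\mid p_i=\xi\}}\times\beta Y
\qquad(i\leq n)
\]
are cellular, and
\[
\bigcap_{j\leq n}U_j=P\times\beta Y,\qquad
V_i:=\bigcap_{j\neq i}U_j=\bigcup_{L\text{ an $i$-line}}\overline{L}\times\beta Y.
\]
Define $\delta:P\times\beta Y\to K$ by $\delta(p,y)=1$ if $y=p$, and
$\delta(p,y)=0$ otherwise. This function is continuous because the points of
$P$ are isolated in both factors. It is a \v{C}ech cochain of top degree, hence
a cocycle. By \eqref{eq:leray}, it suffices to show that it is not a
coboundary.

Suppose then, absorbing signs, that $\delta=f_0+\dots+f_n$ on $P\times\beta Y$
with $f_i\in C(V_i,K)$. The functions $\delta(p,\cdot)$ for $p\in P$ are
linearly independent. Extend them to a basis of the vector space
$C(\beta Y,K)$, and put
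\[
A_i=\{p\in P\mid \text{the basis vector }\delta(p,\cdot)
\text{ occurs in the expansion of }f_i(p,\cdot)\}.
\]
Since $\delta(p,\cdot)=\sum_i f_i(p,\cdot)$, these sets cover $P$.

Let $L$ be an $i$-line. The compact set $\overline{L}\times\beta Y$ is covered
by finitely many rectangles on each of which $f_i$ is constant. So only
finitely many functions $f_i(p,\cdot)$ arise as $p$ ranges over $L$. Together
they involve finitely many basis vectors, and so $A_i\cap L$ is finite. This
contradicts Lemma~\ref{lem:lines}.
\end{proof}

\begin{proof}[Proof of Theorem~D(2)]
For every $n\geq 1$, Theorem~\ref{thm:delta} gives an open $U$ with
$\mathrm{Ext}^n(\mathcal{K}_U,\mathcal{K})\neq 0$.
\end{proof}

\subsection{Compact condensed anima}

Let $Z$ be profinite and fix an uncountable strong limit cardinal
$\kappa>|Z|$. We need the following standard facts about the $\infty$-category
of $\kappa$-condensed anima; see \cite[Lecture~XI]{Analytic}, \cite{Pyknotic}
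and \cite[\S\S 5.3.5, 5.5.8, 6.1]{HTT}.
\begin{itemize}
\item Its inclusion into $\CondAni$ is fully faithful and preserves colimits.
So if $Z$ is compact in $\CondAni$, it is compact as a $\kappa$-condensed
anima.
\item It is an $\infty$-topos. In particular, pullback preserves colimits.
\item The $\kappa$-small $\ED$ spaces are compact projective generators. So
every compact object is obtained from them by pushouts and retracts.
\end{itemize}

We work in this $\infty$-topos, take $K=\F_2$, and write $\Hc^q$ for its
cohomology with coefficients in $K$. Profinite spaces have no higher condensed
cohomology with coefficients in $\Z$ \cite[Thm.~3.2]{Condensed}, and hence none
with coefficients in $\Z/2$. A cellular set is the coproduct of its clopen
pieces also as a condensed set, and open covers remain covers of condensed
sets. Both statements follow by refining open covers of profinite spaces to
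finite clopen partitions. Leray's theorem therefore applies again: for $U$ and
$\mathcal{U}$ as in \eqref{eq:leray},
\begin{equation}
\label{eq:compare}
\Hc^q(U)=\check{\HH}^q(\mathcal{U};K)=\HH^q(U;\mathcal{K}).
\end{equation}

\begin{proposition}
\label{prop:bounded}
If $Z$ is compact as a condensed anima, then there is a $d$ such that
$\HH^q(U;\mathcal{K})=0$ for all $q>d$ and all finite unions $U$ of cellular
subsets of $Z$.
\end{proposition}

\begin{proof}
Say that an object $A$ \emph{has bound $d$} if $\Hc^q(A\times_Z U)=0$ for all
$q>d$, all maps $A\to Z$, and all $U$ as in the statement.

An $\ED$ space $S$ has bound $0$. Indeed, $S\times_Z U$ is a finite union of
cellular subsets of $S$, so \eqref{eq:compare} and Theorem~D(1) apply.

A pushout of objects with bound $d$ has bound $d+1$. This follows from the
Mayer--Vietoris sequence, since $-\times_Z U$ preserves pushouts.

If $r:B\to A$ is a retraction and $B$ has bound $d$, then so does $A$. Indeed,
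given $f:A\to Z$, the map $fr:B\to Z$ makes $A\times_Z U$ a retract of
$B\times_Z U$.

Thus every compact object has a bound. Apply this to $Z$ and its identity map,
and use \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~D(3)]
The product in question is the profinite space $Z=\beta X\times\beta Y$. By
Theorem~\ref{thm:delta}, it fails the conclusion of
Proposition~\ref{prop:bounded}.
\end{proof}

\section{Conclusion}

Both proofs exhibit one nonzero class without computing the group that contains
it. The reduction in \cite{BLH} does more: it describes the second complex of
Theorem~A in all degrees, and the vanishing results of that paper depend on
such a description.

The classes in Theorem~\ref{thm:delta} live on open subsets of
$\beta X\times\beta Y$ and not on the whole space. They therefore do not settle
the following question from \cite{BLH}; see \cite{LHS} for related work.

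\begin{question}
Is it consistent that $\Z[S\times T]$ has finite projective dimension in
$\CondAb$ for all $S,T\in\ED$?
\end{question}

\end{document}
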